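\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hd{\mathcal{D}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hk{\mathcal{K}}
\def\hl{\mathcal{L}}
\def\hq{\mathcal{Q}}
\def\hht{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large Sharp bounds on the $C$-diversity of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $C$-diversity of an intersecting family $\hf\subset\binom{[n]}{k}$ is $|\hf|-C\Delta(\hf)$, where $\Delta(\hf)$ is the maximum degree. Frankl and Wang proved that for $1<C<\frac32$ and $n\geq\frac{42k}{3-2C}$ it is maximized by the pure triangle family. We determine the maximum and all extremal families for every $1<C<\frac32$ under the condition $n\geq150k$, which does not involve $C$. Besides the triangle, the answer involves a six-point design and the Fano plane. It follows that the threshold for the optimality of the triangle is $\frac{5(k-2)}{2(3-2C)}+O(k)$, and we find it exactly for $C$ close to $\frac32$. Using a recent theorem of Zhang, we also show that $n\geq4\lceil\frac{k}{3-2C}\rceil$ suffices once $n$ exceeds an absolute constant. Here $4$ cannot be replaced by any number below $2+\sqrt3$.
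\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $\binom{[n]}{k}$ for the set of its $k$-element subsets. For a $k$-graph $\hf\subset\binom{[n]}{k}$ and a vertex $x$ put
\[
\hf(x)=\{F\setminus\{x\}\colon x\in F\in\hf\},\qquad \hf(\bar x)=\{F\in\hf\colon x\notin F\}.
\]
These operations may be combined, as in $\hf(\bar x,y)$. The {\it maximum degree} of $\hf$ is $\Delta(\hf)=\max_x|\hf(x)|$ and its {\it diversity} is $\gamma(\hf)=|\hf|-\Delta(\hf)$.

A family is {\it intersecting} if any two of its members meet. By the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, for $n\geq 2k$ no intersecting $k$-graph is larger than a full star. Stars have diversity zero, and Katona asked how large the diversity of an intersecting $k$-graph can be. The natural candidate is the {\it pure triangle family}
\[
\hf_\triangle=\left\{F\in\binom{[n]}{k}\colon|F\cap[3]|=2\right\},
\]
of diversity $\binom{n-3}{k-2}$. Lemons and Palmer \cite{LP} proved that it is optimal for $n\geq6k^3$. Kupavskii \cite{Ku} obtained the first linear range, and Frankl and Wang reached $n>36k$ in \cite{FWdiv} and later $n>10k$ (see the account in \cite{Z}). Huang \cite{H} showed that the constant must be at least $2+\sqrt3$. The following theorem appears in a recent preprint.

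\begin{thm}[Zhang {\cite[Theorem 1.4]{Z}}]\label{thm-z}
Let $k\geq2$, $n\geq4k$ and $n\geq6000$. If $\hf\subset\binom{[n]}{k}$ is intersecting then $\gamma(\hf)\leq\binom{n-3}{k-2}$. In case of equality there is a $3$-set meeting every member of $\hf$ in at least two points.
\end{thm}

Magnan, Palmer and Wood \cite{MPW} introduced the {\it $C$-diversity}
\[
\gamma_C(\hf)=|\hf|-C\Delta(\hf).
\]
For fixed $C$ and $k$ and sufficiently large $n$, they showed that it is maximized by $\hf_\triangle$ if $1<C<\frac32$ and by families built on the Fano plane if $\frac32\leq C<\frac73$. In the first range Frankl and Wang obtained a linear bound on $n$.

\begin{thm}[\cite{FWC}]\label{thm-fw}
Let $1<C<\frac32$, $k\geq3$ and $n\geq\frac{42k}{3-2C}$. Every intersecting $\hf\subset\binom{[n]}{k}$ satisfies
\begin{equation}\label{eq-main}
\gamma_C(\hf)\leq(3-2C)\binom{n-3}{k-2},
\end{equation}
and only the copies of $\hf_\triangle$ attain equality.
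\end{thm}

They also observed that the Fano plane forces a lower bound of order $\frac{k}{3-2C}$ on $n$. It turns out that the first family to overtake the triangle comes from a different design, the one behind Huang's construction.

\begin{example}\label{ex}
Let $\hl\subset\binom{[7]}{3}$ be the Fano plane and let
\[
\hht=\{123,\ 145,\ 146,\ 234,\ 245,\ 256,\ 135,\ 346,\ 356,\ 126\}\subset\binom{[6]}{3}.
\]
Both $3$-graphs are intersecting and regular. In both, every pair of vertices is avoided by two triples, and every set of vertices either contains or avoids a triple. For $\hh\in\{\hht,\hl\}$ with vertex set $X$, let $\hf_{\hh^+}$ consist of the $k$-sets $F$ that contain a triple of $\hh$ and satisfy $|F\cap X|\leq4$. For $n>2k$ and $n\geq3k$, respectively, the maximum degree is attained on $X$ and
\begin{align*}
\gamma_C(\hf_{\hht^+})&=(10-5C)\binom{n-6}{k-3}+(15-10C)\binom{n-6}{k-4},\\
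\gamma_C(\hf_{\hl^+})&=(7-3C)\binom{n-7}{k-3}+(28-16C)\binom{n-7}{k-4}.
\end{align*}
\end{example}

Our first result solves the problem under a linear constraint that is independent of $C$.

\begin{thm}\label{thm-exact}
Let $1<C<\frac32$, $k\geq3$ and $n\geq150k$. Every intersecting $\hf\subset\binom{[n]}{k}$ satisfies
\begin{equation}\label{eq-exact}
\gamma_C(\hf)\leq\max\left\{\gamma_C(\hf_\triangle),\ \gamma_C(\hf_{\hht^+}),\ \gamma_C(\hf_{\hl^+})\right\}.
\end{equation}
In case of equality $\hf$ is isomorphic to one of these three families.
\end{thm}

The triangle gives way to $\hf_{\hht^+}$ when $3-2C$ drops to about $\frac{5(k-2)}{2n}$, and $\hf_{\hl^+}$ takes over at about $\frac{3(k-3)}{2n}$. The first transition is located exactly by the next statement.

\begin{cor}\label{cor}
Let $1<C<\frac32$, $k\geq3$ and $n>2k$. For \eqref{eq-main} to hold for all intersecting $\hf\subset\binom{[n]}{k}$ it is necessary that
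\begin{equation}\label{eq-threshold}
\frac{5}{2(3-2C)}\leq\frac{n-5}{k-2}-\frac12-\frac{(k-3)(2n-3k+2)}{(n-k-1)(n-k-2)}.
\end{equation}
If $n\geq150k$ or $3-2C\leq\frac1{180}$, then \eqref{eq-threshold} is also sufficient, and when it is strict $\hf_\triangle$ is the only extremal family up to isomorphism.
\end{cor}

\begin{proof}
Put $\eps=3-2C$ and $A_i=\binom{n-6}{k-i}$. Since $\binom{n-3}{k-2}=A_2+3A_3+3A_4+A_5$,
\[
\gamma_C(\hf_\triangle)-\gamma_C(\hf_{\hht^+})=\eps\left(A_2+\tfrac12A_3-2A_4+A_5\right)-\tfrac52A_3.
\]
Dividing by $\eps A_3$, we see that this is non-negative if and only if \eqref{eq-threshold} holds. Assume \eqref{eq-threshold}. Then $n>\frac{5(k-2)}{2\eps}$, so $\eps\leq\frac1{180}$ implies $n\geq150k$. For $n\geq150k$ we get $\eps>\frac{2(k-3)}{n-k-3}$, whence
\[
\gamma_C(\hf_{\hht^+})-\gamma_C(\hf_{\hl^+})\geq\eps\binom{n-7}{k-3}-2\binom{n-7}{k-4}>0.
\]
Now apply Theorem \ref{thm-exact}.
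\end{proof}

Thus the true threshold in Theorem \ref{thm-fw} is $\frac{5(k-2)}{2(3-2C)}+O(k)$, uniformly in $C$ and $k$. Our second result goes down to $n$ close to $4k$ and extends Theorem \ref{thm-z} to the whole range of $C$.

\begin{thm}\label{thm-four}
There is an absolute constant $n_0$ with the following property. Let $1<C<\frac32$, $k\geq3$, $n\geq n_0$ and
\[
n\geq4\left\lceil\frac{k}{3-2C}\right\rceil.
\]
Then \eqref{eq-main} holds for every intersecting $\hf\subset\binom{[n]}{k}$, and only the copies of $\hf_\triangle$ attain equality.
\end{thm}

No constant below $2+\sqrt3=3.73\ldots$ can replace $4$. Indeed, let $k/n\to p\in(2-\sqrt3,\frac12)$ and take, as in \cite{H}, all $k$-sets containing a triple of $\hht$. The diversity of this family divided by $\binom{n-3}{k-2}$ tends to $5p-5p^2+p^3>1$. Hence it violates \eqref{eq-main} for $C$ close to $1$.

Section 2 collects tools and deals with families close to the triangle. Theorem \ref{thm-exact} is proved in Section 3, without using Theorem \ref{thm-z}. Theorem \ref{thm-four} is proved in Section 4, apart from a calculation given in the Appendix. Section 5 states what remains open.

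\section{Some tools}

From now on $k\geq3$, $n\geq4k$ and $\eps=3-2C$. We abbreviate
\[
D=\binom{n-3}{k-2},\quad B=\binom{n-3}{k-3},\quad A_i=\binom{n-6}{k-i},\quad M=D-A_2+A_4.
\]
Pascal's identity gives
\begin{equation}\label{eq-pascal}
M=\binom{n-4}{k-3}+2\binom{n-5}{k-3}\leq3B,\qquad D-A_2\leq3B,\qquad A_3+2A_4\leq B.
\end{equation}
For $P\subset X$ put $\hf(P,X)=\{F\setminus X\colon F\in\hf,\ F\cap X=P\}$.

A {\it weight} is a probability distribution $w$ on $[n]$. Since $\Delta(\hf)\geq\sum_xw(x)|\hf(x)|$,
\begin{equation}\label{eq-weight}
\gamma_C(\hf)\leq\sum_{F\in\hf}\bigl(1-Cw(F)\bigr).
\end{equation}
For $u\neq v$ we have $C\Delta(\hf)\geq|\hf(u)|+(C-1)|\hf(\bar u,v)|$, and therefore
\begin{equation}\label{eq-pair}
\gamma_C(\hf)\leq|\hf(\bar u)|-(C-1)|\hf(\bar u,v)|=|\hf(\bar u,\bar v)|+\tfrac{1+\eps}{2}|\hf(\bar u,v)|.
\end{equation}

Two families are {\it cross-intersecting} if each member of one meets each member of the other. We use two results about such pairs.

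\begin{lem}[{\cite[Lemma 2.4]{FWC}}]\label{lem-cross}
Let $m\geq a+b$ and $d\geq1$. Suppose that $\ha\subset\binom{[m]}{a}$ and $\hb\subset\binom{[m]}{b}$ are cross-intersecting and $e:=\binom ma-|\ha|<\binom{m-d}{a}$. Then
\[
|\hb|\leq e\binom{m-d}{b-d}\Big/\binom{m-d}{a}.
\]
\end{lem}

In \cite{FWC} this is stated for $d<b$. If $d\geq b$ or $a=0$ then $\hb$ is empty, because any $b$-set is disjoint from $\binom{m-b}{a}>e$ sets of size $a$.

\begin{thm}[Frankl and Kupavskii {\cite[Theorem 3]{FK}}]\label{thm-fk}
Let $\ell\geq2$ and $m>2\ell$. Suppose that $\ha,\hb\subset\binom{[m]}{\ell}$ are cross-intersecting and both have more than $\binom{m-1}{\ell-1}-\binom{m-4}{\ell-1}+\binom{m-4}{\ell-3}$ members. Then some vertex $z$ satisfies $|\ha(\bar z)|,|\hb(\bar z)|\leq\binom{m-4}{\ell-3}$.
\end{thm}

The case $\ell=2$ is not covered in \cite{FK}, but it is easy. If one of the graphs had two disjoint edges, the other would be a $4$-cycle, and only two pairs meet all edges of a $4$-cycle. So both graphs are stars with at least four edges, and their centres coincide.

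\begin{defn}
An intersecting family $\hf\subset\binom{[n]}{k}$ is {\it triangular} if there is a $3$-set $X$ such that $|\hf(\emptyset,X)|\leq A_3$ and $|\hf(\{x\},X)|\leq A_4$ for all $x\in X$.
\end{defn}

The next lemma adapts arguments from \cite[Section 3]{FWC} and \cite[Claim 2.1]{Z}.

\begin{lem}\label{lem-tri}
Let $\hf\subset\binom{[n]}{k}$ be intersecting and consider the inequality
\begin{equation}\label{eq-small}
\gamma_C(\hf)\leq\eps(D-A_2)+A_3+2A_4.
\end{equation}
\begin{itemize}
\item[(i)] Let $\hf$ be triangular and $1<C<\frac32$. If $\eps A_2>A_3+2A_4$ then $\gamma_C(\hf)\leq\eps D$, with equality only for copies of $\hf_\triangle$. Otherwise \eqref{eq-small} holds.
\item[(ii)] If $\hf$ is not triangular and $|\hf(u,\bar v)|,|\hf(\bar u,v)|>M$ for some $u\neq v$, then \eqref{eq-small} holds for every $C\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Given a $3$-set $X$ and $x\in X$, write
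\[
e_x=D-|\hf(X\setminus\{x\},X)|,\qquad g_x=|\hf(\{x\},X)|,\qquad g_0=|\hf(\emptyset,X)|.
\]
Lemma \ref{lem-cross} with $d=3$ gives
\begin{equation}\label{eq-deficit}
g_x\leq e_xA_4/A_2\quad\mbox{and}\quad g_0\leq e_xA_3/A_2\qquad\mbox{whenever }e_x<A_2.
\end{equation}

(i) Let $X$ be as in the definition and put $\theta_x=\min\{1,e_x/A_2\}$. Then $g_x\leq\theta_xA_4$, $g_0\leq\theta_xA_3$ and $e_x\geq\theta_xA_2$. By \eqref{eq-weight} with $w$ uniform on $X$,
\[
\gamma_C(\hf)\leq\eps D+\frac13\sum_{x\in X}\theta_x(A_3+2A_4-\eps A_2)-(C-1)|\hf(X,X)|.
\]
Both bounds follow. In the first case equality forces $\hf(X,X)=\emptyset$ and $e_x=0$ for all $x$, so $\hf$ is a copy of $\hf_\triangle$.

(ii) Theorem \ref{thm-fk} with $m=n-2$ and $\ell=k-1$ yields $X=\{u,v,z\}$ with $g_u,g_v\leq A_4$. Hence $e_u,e_v<A_2$, and $g_0\leq A_3$ by \eqref{eq-deficit}. As $\hf$ is not triangular, $g_z>A_4$, and so $e_z\geq A_2$. Thus
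\[
|\hf(\bar z)|\leq D-A_2+A_3+2A_4,\qquad|\hf(z)|\geq2(D-A_2).
\]
It remains to use $\gamma_C(\hf)\leq|\hf(\bar z)|-(C-1)|\hf(z)|$.
\end{proof}

Finally, we recall shifting (see \cite{F87}). For $i<j$ the shift $S_{ij}$ replaces $j$ by $i$ in every member that contains $j$ but not $i$, unless the resulting set is already a member. It preserves the size, the intersecting property, the sum of the degrees of $i$ and $j$, and all other degrees. A family fixed by all shifts is {\it shifted}. If $\ha,\hb$ are shifted and cross-intersecting, then for any $F\in\ha$ and $F'\in\hb$
\begin{equation}\label{eq-walk}
|F\cap[t]|+|F'\cap[t]|>t\quad\mbox{for some }t.
\end{equation}

\section{Proof of Theorem \ref{thm-exact}}

In this section $n\geq150k$. Thus for $\ell\geq3$ a given $\ell$-set lies in at most $150^{3-\ell}B$ sets of size $k$.

Call an intersecting family $\hk$ {\it reduced} if every proper subset of a member is disjoint from some member. A reduced family is an antichain. Suppose that its members have size at most $\ell$, and let $T\in\hk$ and $\emptyset\neq P\subset T$. Then
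\begin{equation}\label{eq-branch}
|\{K\in\hk\colon|K|=\ell,\ K\cap T=P\}|\leq(\ell-1)^{\ell-|P|}.
\end{equation}
This is the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}. We build $K$ point by point, starting from $S=P$. As long as $S\subsetneq K$, there is a member $K_S$ disjoint from $S$, chosen depending on $S$ only. It has at most $\ell-1$ points outside $T$, and $K$ contains one of them, which we add to $S$. Summing \eqref{eq-branch} over $P$ shows that $\hk$ has at most $\ell^\ell-(\ell-1)^\ell$ members of size $\ell$.

The following lemma combines partial shifting, used in a similar way in \cite[Lemma 3.1]{Z}, with the peeling procedure of Kupavskii and Zakharov \cite{KZ}.

\begin{lem}\label{lem-kernel}
Let $\hf\subset\binom{[n]}{k}$ be intersecting with $|\hf|\geq2B$, and let $V$ be the set of vertices of degree at least $|\hf|/10$. Suppose that $S_{ij}(\hf)=\hf$ for all $i<j$ outside $V$. Then there is a reduced intersecting family $\hk$ of sets of size at most $4$ such that all but at most $0.11B$ members of $\hf$ contain a member of $\hk$.
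\end{lem}

\begin{proof}
Suppose that $V$ has a subset $V'$ of size $90$. The average of $|F\cap V'|$ over $\hf$ is at least $9$, so by convexity
\[
72B\leq\binom97|\hf|\leq\sum_{F\in\hf}\binom{|F\cap V'|}{7}\leq\binom{90}{7}150^{-4}B<20B,
\]
which is false. Hence $|V|<90$.

Let $Y_t$ consist of the first $t$ vertices outside $V$ and put $J=V\cup Y_{10}$. Discard every $F\in\hf$ with $|F\cap J|\geq11$, and every $F$ with $|F\cap Y_t|>t/2$ for some $t>10$. A set of the second kind contains $s$ points of $Y_{2s-1}$ for some $s\geq6$. So the number of discarded sets is at most
\[
\binom{100}{11}150^{-8}B+\sum_{s\geq6}4^s150^{3-s}B<0.003B.
\]
Let $F,F'$ be remaining members, possibly equal, with $F\cap F'\cap V=\emptyset$. The families $\hf(F\cap V,V)$ and $\hf(F'\cap V,V)$ are shifted and cross-intersecting on $[n]\setminus V$. By \eqref{eq-walk}, $|F\cap Y_t|+|F'\cap Y_t|>t$ for some $t$. Necessarily $t\leq10$, so $F$ and $F'$ meet in $J$. Thus the traces on $J$ of the remaining members form an intersecting family of sets of size at most $10$.

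Any intersecting family can be made reduced by repeatedly replacing a member by a proper subset that meets all members. For $\ell=10,9,\ldots,5$ in turn, reduce the current family and delete its members of size $\ell$. Then reduce once more and call the result $\hk$. The number of $k$-sets containing a deleted set is at most
\[
\sum_{\ell=5}^{10}\bigl(\ell^\ell-(\ell-1)^\ell\bigr)150^{3-\ell}B<(0.0934+0.0092+0.0011+0.0003)B=0.104B.\qedhere
\]
\end{proof}

Next we treat $3$-graphs. The classification in Case 2 below is due to Frankl and Wang \cite{FWdd}, and we include a short proof.

\begin{lem}\label{lem-three}
Let $\hh$ be an intersecting $3$-graph in which every pair is avoided by some triple. If $\hh$ is isomorphic to neither $\hht$ nor $\hl$, then some weight $w$ satisfies
\begin{equation}\label{eq-three}
\sum_{H\in\hh}\max\{0,1-Cw(H)\}\leq2+3\eps.
\end{equation}
\end{lem}

\begin{proof}
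{\bf Case 1.} Some pair, say $\{1,2\}$, is avoided by exactly one triple $T$.

The graphs $\ha=\hh(1,\bar2)$ and $\hb=\hh(\bar1,2)$ are cross-intersecting. If $|\hb|\leq2$, take $w(1)=1/C$ and $w(2)=1-1/C$. The sum in \eqref{eq-three} is then at most $1+2(2-C)=2+\eps$. By symmetry we may assume $|\ha|,|\hb|\geq3$.

Suppose that a vertex $z$ has degree at least $3$ in one of the graphs. Then all edges of the other graph contain $z$, and hence so do all edges of the first. Only $T$ can avoid $\{1,z\}$, so $z\notin T$. Every other triple consists of two points of $\{1,2,z\}$ and one point of $T$. With $w$ uniform on $\{1,2,z\}$ the sum is at most $1+9\cdot\frac\eps3$.

Otherwise, any three edges of $\ha$ form a triangle or a path, since at least three pairs meet all of them. It follows that $\ha$ and $\hb$ are the same triangle, or are paths of the form $abcd$ and $acbd$. In both cases they share an edge whose ends have degree $2$ in both graphs. The triple $T$ contains one of these ends, say $z$. Exactly three triples meet $\{1,2,z\}$ in one point. The others, at most seven in number, meet it in two or more. With $w$ uniform on $\{1,2,z\}$ the sum is at most $3-C+\frac73\eps<2+3\eps$.

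{\bf Case 2.} Every pair is avoided by at least two triples.

We may assume $T=[3]\in\hh$. The graphs $\ha_i=\hh(\{i\},T)$, $i\in T$, are pairwise cross-intersecting and have at least two edges each. If $(T\setminus\{i\})\cup\{y\}\in\hh$ with $y\notin T$, then $y$ lies in all edges of $\ha_i$.

Suppose that one of the graphs, say $\ha_1$, has disjoint edges $ab,cd$. Then $\ha_2,\ha_3\subset\{ac,ad,bc,bd\}$. If both were intersecting, their edges would have a common vertex $z$, and no triple would avoid $\{1,z\}$. So we may assume $ac,bd\in\ha_2$. This forces $\ha_1,\ha_2,\ha_3$ to be the three perfect matchings of $\{a,b,c,d\}$, and $\hh\cong\hl$.

Otherwise $\ha_1\cup\ha_2\cup\ha_3$ is intersecting. If it were a star with centre $z$, again no triple would avoid $\{1,z\}$. So it is a triangle on a set $Y$. For $y\in Y$, some triple other than $T$ avoids $Y\setminus\{y\}$. It must be $(T\setminus\{i\})\cup\{y\}$, where $\ha_i$ consists of the two edges at $y$. Distinct $y$ give distinct $i$, and we obtain $\hh\cong\hht$.
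\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Suppose that $\gamma_C(\hf)$ is at least the right hand side of \eqref{eq-exact}. We show that $\hf$ is a copy of one of the three families. Since $A_3\geq0.98B$ and $D\geq149B$,
\begin{equation}\label{eq-lower}
\gamma_C(\hf)\geq\max\{2.45(1+\eps),149\eps\}B>(2.39+3\eps)B.
\end{equation}

Apply shifts $S_{ij}$, with both $i$ and $j$ of current degree below $|\hf|/10$, as long as one of them changes the family. The resulting family $\hg$ satisfies the hypotheses of Lemma \ref{lem-kernel}. A member of the corresponding $\hk$ meets all but $0.11B$ members of $\hg$, so
\[
\Delta(\hg)\geq\tfrac14(|\hf|-0.11B)>\tfrac15|\hf|.
\]
A vertex that took part in a shift ends with degree below $|\hf|/5$. Hence $\Delta(\hg)\leq\Delta(\hf)$ and $\gamma_C(\hg)\geq\gamma_C(\hf)$.

If $\hg$ is a copy of one of the three families, then it is invariant under exchanging any two vertices of degree below $|\hf|/5$. A shift $S_{ij}$ that changes a family never produces one invariant under exchanging $i$ and $j$. So in that case no shift was made and $\hf=\hg$. We may therefore replace $\hf$ by $\hg$. Assume that $\hf$ is not a copy of $\hf_\triangle$.

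By \eqref{eq-pascal}, the right hand side of \eqref{eq-small} is at most $(1+3\eps)B$. Thus Lemma \ref{lem-tri} shows that $\hf$ is not triangular and that $\min\{|\hf(u,\bar v)|,|\hf(\bar u,v)|\}\leq3B$ for all $u\neq v$. Now \eqref{eq-pair} and \eqref{eq-lower} give
\begin{equation}\label{eq-double}
|\hf(\bar u,\bar v)|>0.89B\quad\mbox{for all }u\neq v.
\end{equation}
In particular, $\hk$ has no member of size at most $2$. Let $\hh$ and $\hq$ consist of its members of size $3$ and $4$, respectively.

\begin{claim}
Every pair is avoided by a triple of $\hh$, and $|\hq|\leq42$.
\end{claim}

\begin{proof}
Suppose that a pair $P$ meets all triples of $\hh$. If $\hh\neq\emptyset$, take $T\in\hh$. If $\hh=\emptyset$, take $T\in\hq$ and choose $P$ inside $T$. In both cases $|T\setminus P|\leq2$. By \eqref{eq-branch}, at most $2\cdot27+9=63$ members of $\hq$ avoid $P$. So at most $(0.11+\frac{63}{150})B$ members of $\hf$ avoid $P$, contradicting \eqref{eq-double}.

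Now fix $T\in\hh$ and repeat the proof of \eqref{eq-branch}, choosing $K_S\in\hh$ whenever $|S|\leq2$. This produces at most $3\cdot4+3\cdot2=18$ triples $S$ such that every $K\in\hk\setminus\{T\}$ contains one of them with $S\cap T=K\cap T$. The members of $\hh\setminus\{T\}$ are among these triples and lie in no member of $\hq$. Each of the other triples accounts for at most three members of $\hq$. Thus $|\hq|\leq3(19-|\hh|)$. Finally $|\hh|\geq5$, because four pairwise intersecting sets can be covered by two points.
\end{proof}

Consequently all but $(0.11+\frac{42}{150})B=0.39B$ members of $\hf$ contain a triple of $\hh$. A weight satisfying \eqref{eq-three} would give $\gamma_C(\hf)\leq(2.39+3\eps)B$ by \eqref{eq-weight}, contrary to \eqref{eq-lower}. By Lemma \ref{lem-three} we may assume $\hh\in\{\hht,\hl\}$. Let $X$ be its vertex set and $r=|X|$.

Every set meeting all triples of $\hh$ contains one, so $\hq=\emptyset$. It follows that each $H\in\hh$ lies in more than $0.28B$ members of $\hf$. Otherwise the argument just given would apply to $\hh\setminus\{H\}$ and yield a contradiction. Hence
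\[
|\hf(H,X)|>0.28B-\tfrac4{150}B>\tfrac5{150}B\geq\binom{n-r}{k-3}-\binom{n-r-5}{k-3}.
\]
Put $e=\sum_{H\in\hh}\left(\binom{n-r}{k-3}-|\hf(H,X)|\right)$. If $S\subset X$ contains no triple of $\hh$, then it avoids some $H\in\hh$. Lemma \ref{lem-cross} with $d=5$, applied to $\hf(H,X)$ and $\hf(S,X)$, gives
\begin{equation}\label{eq-bad}
|\hf(S,X)|\leq e\binom{n-r-5}{k-|S|-5}\Big/\binom{n-r-5}{k-3}\leq\frac{e}{149^2}.
\end{equation}

From $149\eps B\leq|\hf|\leq10.11B$ we get $C>\frac75$. Let $w$ be uniform on $X$. Then $1-Cw(F)$ exceeds $\frac14$ if $|F\cap X|=3$, is positive if $|F\cap X|=4$, and is negative if $|F\cap X|\geq5$. Since \eqref{eq-weight} is an equality for $\hf_{\hh^+}$, we obtain
\[
\gamma_C(\hf)\leq\gamma_C(\hf_{\hh^+})-\frac e4+\frac{2^7e}{149^2}.
\]
Thus $e=0$, and by \eqref{eq-bad} every member of $\hf$ contains a triple of $\hh$. The signs of $1-Cw(F)$ now force $\hf=\hf_{\hh^+}$.
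\end{proof}

\section{Proof of Theorem \ref{thm-four}}

For $\hg\subset\binom{[m]}{t}$ let $\mu(\hg)=|\hg|/\binom mt$ be its {\it density}, and let $\nabla\hg$ consist of the $(t+1)$-sets containing a member of $\hg$. For families such as $\hg(i)$ and $\hg(\bar i)$, both notions refer to the ground set $[m]\setminus\{i\}$. Double counting gives $\mu(\nabla\hg)\geq\mu(\hg)$. By the Kruskal--Katona Theorem \cite{Ka,Kr}, among families of a given size an initial segment of the lexicographic order minimizes $|\nabla\hg|$.

Zhang \cite{Z} proves Theorem \ref{thm-z} by following the growth of iterated upper shadows from level $n/4$ to level $n/2$. We apply his method below level $n/4$ to the two-vertex bound \eqref{eq-pair}, letting $C$ decrease to $1$ as the level rises.

Let $\Psi(S,H)$ be the maximum of $\sum z_i^2$ over finite sequences with $0\leq z_i\leq H$ and $\sum z_i\leq S$. For $H>0$ it equals $jH^2+(S-jH)^2$, where $j=\lfloor S/H\rfloor$. It is continuous and non-decreasing in both variables, and
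\begin{equation}\label{eq-psi}
\Psi(S,H)\leq SH,\qquad\Psi(S,H)\leq5H^2+(S-5H)^2.
\end{equation}
Indeed, the second bound is an equality for $5H\leq S\leq6H$ and is weaker than the first otherwise.

Part (i) of the next lemma is an asymptotic form of \cite[Lemma 2.2]{Z}. We need it for smaller values of $p$ than are allowed there, so we give a proof.

\begin{lem}\label{lem-growth}
Let $0<p\leq\frac14$ and $q=1-p$. Consider a sequence of families $\hg\subset\binom{[m]}{t}$ with
\[
m\to\infty,\qquad t/m\to p,\qquad\mu(\hg)\to\beta,\qquad m\bigl(\mu(\nabla\hg)-\mu(\hg)\bigr)\to S<\infty.
\]
\begin{itemize}
\item[(i)] If the families are intersecting and $\max_i\mu(\hg(i))\leq\beta+qH+o(1)$, where $H\geq0$, then
\[
\frac{3-p}{q}\beta+\frac{1-3p}{p^2q}\beta^2\leq pS+\Psi(S,H).
\]
\item[(ii)] If $\beta=\xi p^2$ with $0<\xi<1$, then $S\geq\xi p\left(2+\frac{1-\xi}{q}\right)$. If moreover $\xi<1-q^3$, then $S\geq\xi p\left(3-\frac pq\right)$.
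\end{itemize}
\end{lem}

\begin{proof}
Let $f$ and $f'$ be the indicator functions of $\hg$ and $\nabla\hg$. Let $w_j$ be the mean square of the projection of $f$ onto the $j$th eigenspace of the Johnson scheme (see \cite{GM}), and put $w_*=\sum_{j\geq3}w_j$. Then $w_0=\mu(\hg)^2$ and
\begin{equation}\label{eq-parseval}
w_1+w_2+w_*=\beta(1-\beta)+o(1).
\end{equation}
For a $(t+1)$-set $Y$, let $g(Y)$ be the average of $f$ over the $t$-subsets of $Y$. The mean of $g$ is $\mu(\hg)$, and the mean of $g^2$ is $\sum_j\bigl(1-\frac{j(m+1-j)}{(t+1)(m-t)}\bigr)w_j$. Since $g(1-g)\leq f'-g$,
\[
\sum_{j=1}^t\frac{j(m+1-j)}{(t+1)(m-t)}w_j\leq\mu(\nabla\hg)-\mu(\hg).
\]
The coefficients increase with $j$, so
\begin{equation}\label{eq-energy}
w_1+2w_2+3w_*\leq pqS+o(1).
\end{equation}
In particular,
\begin{equation}\label{eq-poincare}
pqS\geq\beta(1-\beta).
\end{equation}

(i) The normalized eigenvalues of the Kneser graph are $(-1)^j\prod_{i=0}^{j-1}\frac{t-i}{m-t-i}$, and their absolute values decrease. Put $x=p/q$. As $\hg$ is an independent set of this graph,
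\[
\beta^2-xw_1+x^2w_2-x^3w_*\leq o(1).
\]
Eliminating $w_2$ by \eqref{eq-parseval} gives $w_*\geq q\beta^2/x^2+q\beta(1-\beta)-w_1/x-o(1)$. Together with \eqref{eq-parseval} and \eqref{eq-energy} this yields
\begin{equation}\label{eq-level1}
\frac{3-p}{q}\beta+\frac{1-3p}{p^2q}\beta^2\leq pS+\frac{w_1}{pq}+o(1).
\end{equation}

Put $h_i=\mu(\hg(i))-\mu(\hg(\bar i))$. Then $w_1=\frac{(m-1)t(m-t)}{m^3}\sum h_i^2$, and $h_i\leq H+o(1)$ by assumption. The numbers $u_i=\mu((\nabla\hg)(i))-\mu(\hg(\bar i))$ sum to $m(\mu(\nabla\hg)-\mu(\hg))$. They satisfy $u_i\geq\max\{0,h_i\}$, because $(\nabla\hg)(i)$ contains both $\hg(\bar i)$ and $\nabla(\hg(i))$. So the positive $h_i$ contribute at most $\Psi(S,H)+o(1)$ to $\sum h_i^2$.

The function $f'-g$ is non-negative with mean $O(1/m)$, and its mean over the sets containing $i$ is $u_i-\frac{t}{t+1}h_i$. Hence $h_i\geq-O(1/m)$ uniformly in $i$, and the negative $h_i$ contribute $O(1/m)$. Now (i) follows from \eqref{eq-level1}.

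(ii) Passing to a subsequence, we may assume that $\hg$ is a lexicographic initial segment. For large $m$ all its members contain $\{1,2\}$. With $\he=\hg(1,2)$ we have $\mu(\he)\to\xi$ and
\[
\mu(\hg)=\frac{t(t-1)}{m(m-1)}\mu(\he),\qquad\mu(\nabla\hg)=\frac{(t+1)t}{m(m-1)}\mu(\nabla\he).
\]
Applying \eqref{eq-poincare} to $\he$ gives the first bound.

If $\xi<1-q^3$, then for large $m$ we have $\hg=\hg_3\cup\hg_4\cup\hg_5$, where $\hg_i$ consists of the members with third smallest element $i$, and $|\hg_3|\geq|\hg_5|$. A member of $\hg_i$ can be extended by an element larger than $i$ in $m-t+3-i$ ways. Each $(t+1)$-set arises in this way at most $t-2$ times. Hence $|\nabla\hg|\geq\frac{m-t-1}{t-2}|\hg|$, that is,
\[
\frac{\mu(\nabla\hg)}{\mu(\hg)}\geq\frac{(t+1)(m-t-1)}{(t-2)(m-t)}=1+\frac1m\left(\frac3p-\frac1q+o(1)\right).\qedhere
\]
\end{proof}

We also need an elementary statement, whose proof is in the Appendix.

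\begin{lem}\label{lem-calc}
Let $0<p\leq\frac14$ and $0\leq\delta\leq3-2p$. Put $q=1-p$, $c=\frac12-2p$, $a=1-c$ and
\[
N=4+c\delta,\qquad Z=N-\delta,\qquad h=\frac{\delta-pN}{q},\qquad R=\frac{2N+(1-3p)N^2}{q}.
\]
Suppose that $h\geq0$. Then no real number $E\leq3N/p$ satisfies all of the following:
\begin{align}
&E+R\leq\Psi(3N-pE,h),\label{eq-c1}\\
&aE\geq2\delta-cZ^2/q^2,\label{eq-c2}\\
&aE\geq2\delta-2cZ/q\quad\mbox{if }\ pZ/q<1-q^3.\label{eq-c3}
\end{align}
\end{lem}

Put $s=\lfloor n/4\rfloor$ and $c_t=\frac12(1-\frac ts)$. For $\hf\subset\binom{[n]}{t}$ with $t\leq s$ define
\[
\Phi(\hf)=\min_{u\neq v}\bigl(|\hf(\bar u)|-c_t|\hf(\bar u,v)|\bigr).
\]

\begin{prop}\label{prop}
Let $n$ be sufficiently large and $n/150\leq t\leq s$. If $\hf\subset\binom{[n]}{t}$ is intersecting and not triangular, then $\Phi(\hf)<\frac ts\binom{n-3}{t-2}$.
\end{prop}

\begin{proof}
For $t=s$ we have $\Phi=\gamma$, and the statement follows from Theorem \ref{thm-z}. Suppose that it fails for infinitely many $n$. For each of them take a counterexample $\hf$ with the largest possible $t$, so that $t<s$, and put $\hf'=\nabla\hf$. Passing to a subsequence, we may assume that all bounded quantities below converge. Let $t/n\to p\in[\frac1{150},\frac14]$ and define $q,c,a$ as in Lemma \ref{lem-calc}. Then $c_t\to c$.

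By the Kruskal--Katona Theorem, for $r\in\{t-1,t\}$ an $r$-graph $\he$ on $n-3$ vertices with $|\he|>\binom{n-6}{r-3}$ has $|\nabla\he|>\binom{n-6}{r-2}$. Hence the intersecting family $\hf'$ is not triangular either. By the choice of $t$, the proposition holds for $\hf'$.

Let $(u,v)$ attain $\Phi(\hf')$. We may choose $v$ to have maximum degree in $\hf'(\bar u)$. Put $m=n-1$, $\hg=\hf(\bar u)$ and $\hd=\hf(\bar u,\bar v)$, so that $\hf'(\bar u)=\nabla\hg$ and $\hf'(\bar u,\bar v)=\nabla\hd$. In terms of densities,
\begin{align}
(1-c_t)\mu(\hg)+c_t\,\frac{m-t}{m}\,\mu(\hd)&\geq\frac{t^2(t-1)}{sm(m-1)},\label{eq-t}\\
(1-c_{t+1})\mu(\nabla\hg)+c_{t+1}\,\frac{m-t-1}{m}\,\mu(\nabla\hd)&<\frac{(t+1)^2t}{sm(m-1)}.\label{eq-t1}
\end{align}
Define $N$, $\delta$ and $Z$ by
\[
\mu(\nabla\hg)\to Np^3,\qquad\mu(\hf'(\bar u,v))\to\delta p^2,\qquad Z=N-\delta.
\]
Then $\mu(\nabla\hd)\to Zp^3/q$. Subtract \eqref{eq-t} from \eqref{eq-t1} and multiply by $m$. Since $m(c_t-c_{t+1})\to2$, we get
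\begin{equation}\label{eq-flow}
\begin{split}
(1-c_t)m\bigl(\mu(\nabla\hg)-\mu(\hg)\bigr)+c_t(m-t)\bigl(\mu(\nabla\hd)-\mu(\hd)\bigr)\qquad\\
\leq12p^2-2\delta p^3+\frac{cZp^3}{q}+o(1).
\end{split}
\end{equation}
Both terms on the left are non-negative, hence bounded. So the left hand sides of \eqref{eq-t} and \eqref{eq-t1} have the same limit, which must be $4p^3$. Thus
\begin{equation}\label{eq-touch}
aN+cZ=4,\quad\mbox{that is,}\quad N=4+c\delta.
\end{equation}

\begin{claim}
$pN\leq\delta\leq3-2p$.
\end{claim}

\begin{proof}
The first inequality holds because $v$ has maximum degree in $\nabla\hg$. Comparing the pair $(u,v)$ with $(v,u)$ shows that $|\hf'(\bar u,v)|\leq|\hf'(u,\bar v)|$. For uniformity $t+1$ we have $M/\binom{n-2}{t}\to(3-2p)p^2$. So if $\delta>3-2p$, then Lemma \ref{lem-tri}(ii) applies to $\hf'$. With $C=1$ it gives a vertex $z$ such that
\[
\mu(\hf'(\bar z))\leq p^2(1-q^3)+p^3q^2+2p^4q+o(1)=4p^3-3p^4+o(1).
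\]
However, $\mu(\hf'(\bar z))\geq\mu(\hf(\bar z))\geq\Phi(\hf)/\binom mt\geq4p^3-o(1)$.
\end{proof}

Define $E\leq3N/p$ by $m(\mu(\nabla\hg)-\mu(\hg))\to(3N-pE)p^2$. For every $i$,
\[
\mu(\hg(i))\leq\mu((\nabla\hg)(i))\leq\delta p^2+o(1).
\]
So Lemma \ref{lem-growth}(i) applies with $\beta=Np^3$ and $H=hp^2$, and it gives \eqref{eq-c1}.

If $c=0$, then \eqref{eq-flow} and \eqref{eq-touch} give $aE\geq2\delta$, so \eqref{eq-c2} and \eqref{eq-c3} hold. Now let $c>0$. Then $m(\mu(\nabla\hd)-\mu(\hd))$ is bounded and $\mu(\hd)\to\xi p^2$, where
\[
0<\xi=pZ/q\leq pN\leq p(4+3c)=1-c(2-3p)<1.
\]
Write $m(\mu(\nabla\hd)-\mu(\hd))\to\kappa\xi p$. Then \eqref{eq-flow} and \eqref{eq-touch} yield
\[
aE\geq2\delta-cZ\left(\frac{3-\kappa}{p}+\frac1q\right).
\]
Substituting the two lower bounds on $\kappa$ from Lemma \ref{lem-growth}(ii), we again obtain \eqref{eq-c2} and \eqref{eq-c3}. This contradicts Lemma \ref{lem-calc}.
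\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}]
The hypothesis gives $\eps\geq k/s\geq4k/n$. If $n\geq150k$, then $\frac5{2\eps}\leq\frac{5n}{8k}<\frac nk-1$, which is less than the right hand side of \eqref{eq-threshold}. So Corollary \ref{cor} applies. From now on let $n<150k$.

We have $A_3/A_2\leq\frac{k}{n-k}\leq\frac\eps3$ and $A_4/A_3\leq\frac13$. Hence $A_3+2A_4<\eps A_2$, and Lemma \ref{lem-tri}(i) settles the case of triangular $\hf$.

Otherwise Proposition \ref{prop} gives $u\neq v$ with $|\hf(\bar u)|-c_k|\hf(\bar u,v)|<\frac ksD$. As $c_k\leq\frac12$, this implies $|\hf(\bar u,v)|\leq2D$. Moreover, $c_k-(C-1)=\frac12(\eps-\frac ks)\geq0$. By \eqref{eq-pair},
\[
\gamma_C(\hf)<\frac ksD+\frac12\left(\eps-\frac ks\right)2D=\eps D.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have not found the exact threshold for \eqref{eq-main} when it lies below $150k$. For large $k$, Corollary \ref{cor} and Theorem \ref{thm-four} determine it there within a factor of $\frac85$. We have not computed $n_0$ either. Theorem \ref{thm-z} enters the argument only as the case $t=s$ of Proposition \ref{prop}.

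For $C<\frac65$ one can improve $\hf_{\hht^+}$ by adding the sets that meet $[6]$ in five points. With this adjustment, we expect the six-point design to determine the threshold for every $C$.

\begin{conj}
Let $n$ be sufficiently large, $k\geq3$, $n\geq(2+\sqrt3)k$ and $1<C<\frac32$. If \eqref{eq-main} holds for every family whose members all contain a triple of $\hht$, then it holds for every intersecting $\hf\subset\binom{[n]}{k}$.
\end{conj}

Letting $C$ tend to $1$, this would show that $2+\sqrt3$ is the right constant in Katona's problem.

\appendix
\section{A proof of Lemma \ref{lem-calc}}

Suppose that $E$ satisfies \eqref{eq-c1}--\eqref{eq-c3}. Note that $\frac12\leq a\leq1$, $4\leq N\leq5.5$, $pN\leq1$, $aN\leq4$ and $Z=4-a\delta$. The decimal coefficients in the identities below are exact.

\medskip
{\bf Case 1.} $\delta\leq2.3$.

Put $\eta=(3-c)\delta-6$ and $W=q(1+ph)=1+p(\delta-1-pN)>0$. By the first bound in \eqref{eq-psi}, inequality \eqref{eq-c1} implies $WE\leq N\eta$.

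If $\eta>0$ then $\delta>2$, so $W\geq1$ and $Z\leq3q$. By \eqref{eq-c2}, $2\delta-9c\leq aE\leq4\eta$. This gives
\[
24-9c\leq(10-4c)\delta\leq23-9.2c,
\]
which is false.

If $\eta\leq0$, we use $W\leq1+p(1.3-4p)<\frac87$ to get $aE\leq\frac74\eta$. Since $c/q^2\leq\frac12$, inequality \eqref{eq-c2} gives
\[
2\delta-\tfrac12(4-a\delta)^2-\tfrac74\bigl((3-c)\delta-6\bigr)\leq0.
\]
The left hand side is concave in $\delta$ on $[0,\frac6{3-c}]$. At $0$ it equals $2.5$. At the other endpoint $\delta\geq2$ and $1.2\leq a\delta\leq2$, so it is at least $4-3.92$. Hence it is positive throughout, a contradiction.

\medskip
{\bf Case 2.} $\delta=3-2p-y\geq2.3$, where $0\leq y\leq0.7$.

Here $Z\leq2.85-4.6p$, so
\[
\frac{q(1-q^3)}{p}-Z\geq0.15-1.4p+3.75p^2>0,
\]
and \eqref{eq-c3} applies. Define
\[
E_1=7-11p+12p^2-(5-12p)y,\qquad h_1=3-4p-y.
\]
The identities
\begin{align*}
2q\delta-2cZ-aqE_1&=pc\bigl(3p(3-4p)+(7-12p)y\bigr),\\
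q(h_1-h)&=pc(1-2p)+apy
\end{align*}
show that $E\geq E_1$ and $h\leq h_1$. Put
\[
\sigma=3N-pE_1=16.5-28p+23p^2-12p^3-(1.5-11p+12p^2)y
\]
and $U=\sigma-5h_1$. By \eqref{eq-c1} and monotonicity, $E_1+R\leq\Psi(\sigma,h_1)$. So by \eqref{eq-psi} neither of
\[
G_1=E_1+R-\sigma h_1,\qquad G_2=E_1+R-5h_1^2-U^2=G_1+U(h_1-U)
\]
is positive. We fix $p$, regard these as functions of $y$, and show that $G_1>0$ for $y\geq0.2$ and $G_2>0$ for $y\leq0.2$.

Using $\sigma\geq15-19p$ and $1.5-11p+12p^2\geq-0.5$, we get
\begin{align*}
\frac{\partial G_1}{\partial y}&=\sigma-(5-12p)-2c\,\frac{1+(1-3p)N}{q}+(1.5-11p+12p^2)h_1\\
&\geq15-19p-(5-12p)-13c-1.5=2+19p>0.
\end{align*}
At $y=0.2$, expanding gives
\[
G_1=0.6-3.56p+27.72p^2-20.48p^3-\frac{10.08p^4}{q}\geq0.6-3.56p+21p^2>0.44.
\]
This proves the first assertion.

The function $G_2$ is quadratic in $y$, with leading coefficient at most $c^2-5<0$. So it suffices to check $y=0.2$ and $y=0$. At $y=0.2$,
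\[
0<U=2.2-5.8p+20.6p^2-12p^3\leq2.2,\qquad h_1-U=0.6+1.8p-20.6p^2+12p^3.
\]
The last cubic is concave on $[0,\frac14]$, with endpoint values $0.6$ and $-0.05$. Thus $G_2\geq G_1-0.11>0$.

At $y=0$ we have $U=1.5-8p+23p^2-12p^3$ and
\[
E_1+R-5h_1^2=3.25-31.5p+123.5p^2-143.5p^3+\left(40.5-\frac{7.5p}{q}\right)p^4.
\]
On $[0,\frac14]$ the maximum of $U$ is $1.5$ and its minimum is $0.72\ldots$, attained at $p=0.207\ldots$. Hence $(U-0.7)(U-1.5)\leq0$, that is, $U^2\leq2.2U-1.05$. It follows that
\[
G_2\geq1-13.9p+72.9p^2-117.1p^3.
\]
The minimum of this cubic on $[0,\frac14]$ is attained at $p=0.148\ldots$ and exceeds $0.15$. This completes the proof.\qed

\end{document}
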